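\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\def\tg{\tilde g}
\def\tb{\tilde b}
\def\tq{\tilde q}
\def\td{\tilde d}
\def\hino{\tilde h}
\def\tw{\widetilde W}
\def\tz{\widetilde Z}
\def\msb{\overline{\rm MS}}
\def\drb{\overline{\rm DR}}

\begin{document}
\title{QCD CORRECTIONS TO THREE BODY SPARTICLE DECAYS AT LARGE $\tan\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At large $\tan\beta$, the rates for neutralino and gluino decays to $b$-quarks
depend strongly on the scale chosen for the $b$ Yukawa coupling. We calculate
the QCD corrections that fix this scale. The $Z$ and Higgs exchange
contributions to $\tz_i\to\tz_j b\bar b$ are obtained through order
$\alpha_s^4$. For mass gaps of 30--90 GeV, the Higgs exchange width is 1.5--2.1
times the tree level width with the coupling taken at $m_t$, so that $\tau$ and
multilepton signals are further reduced. For heavy squarks, we also derive
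analytic $O(\alpha_s)$ widths, including gluino and squark loops, for three body
gluino decays to charginos and neutralinos of arbitrary mass.
\end{abstract}
\maketitle

Searches for weak scale supersymmetry rely on predictions for the branching
fractions of charginos $\tw_i$, neutralinos $\tz_i$ and the gluino $\tg$. In the
minimal supersymmetric model (MSSM) these depend on $\tan\beta$ through the
Yukawa couplings
\begin{equation*}
f_b=\frac{g_2m_b}{\sqrt2M_W\cos\beta},\qquad
f_\tau=\frac{g_2m_\tau}{\sqrt2M_W\cos\beta}.
\end{equation*}
Baer, Chen, Drees, Paige and Tata \cite{BCDPT,BCDPT2} showed that, when
$\tan\beta$ is large, three body decays to $b$'s and $\tau$'s can take over from
the modes that give isolated electrons and muons. Their widths are tree level
results. They evaluated $f_b$ at $Q=m_t$ for neutralino decays and at
$Q=m_{\tg}$ for gluino decays, and noted that the choice matters.

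Later work examined Higgs exchange in more detail \cite{BMP}, and added final
state masses and loop corrected input parameters to the tree amplitudes
\cite{DMM}. One loop corrections have been computed for leptonic neutralino
decays and for chargino decays \cite{ONELOOP}. For the gluino, Gambino, Giudice
and Slavich \cite{GGS} summed the leading logarithms of the squark mass, and
Duan {\it et al.} \cite{DUAN} evaluated the $O(\alpha_s)$ correction to
$\tg\to t\bar t\tz_1$ numerically.

QCD affects the pattern of decays at large $\tan\beta$ in three ways:
\begin{itemize}
\item The $b\bar b$ pair from a neutralino has a mass well below $m_t$, and
$f_b$ is larger at this scale.
\item The scalar current, through which Higgs bosons couple, receives a much
larger correction than the vector current. The $\tau$ modes receive neither.
\item Gluino decays to higgsinos and to gauginos proceed through different
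operators, so the corrections do not cancel in branching fractions.
\end{itemize}

Here we calculate these effects. Our results are Eqs.~(\ref{master}) and
(\ref{Kn}) for the neutralino, and Eqs.~(\ref{cV}), (\ref{cH}) and
(\ref{GV})--(\ref{KH}) for the gluino. To our knowledge they have not been given
before. The first set takes the $b\bar b$ width of Ref.~\cite{BCDPT} from tree
level to order $\alpha_s^4$ for $Z$ and Higgs exchange. The second supplies the
non-logarithmic terms absent from Ref.~\cite{GGS}, and covers the $b$ and
chargino channels not treated in Ref.~\cite{DUAN}. We work to leading order in
the inverse squark masses and do not include electroweak or Yukawa loops.
Throughout, $a=\alpha_s/\pi$, $\kappa=a/4$, $N=3$ and $C_F=4/3$.

We begin with $\tz_i\to\tz_j+X$, where $X$ is any hadronic state produced by a
$b$-quark current. Take the masses $m_i,m_j$ positive, and write
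$\Delta=m_i-m_j$, $\Sigma=m_i+m_j$ and $s=q^2$, where $q$ is the momentum of
$X$. The $Z$, $h$, $H$ and $A$ bosons are colorless, and their propagators
depend only on $q$. Exchange of a heavy sbottom is a contact interaction, which
a Fierz transformation turns into products of a neutralino current and a quark
current. To all orders in $\alpha_s$, the amplitude is therefore
\begin{equation}
{\cal A}=\sum_J\bar u_j\Gamma_J(\xi_J+\eta_J\gamma_5)u_i\,
\langle X|\bar b\,\Gamma'_Jb|0\rangle ,
\label{amp}
\end{equation}
where, for $J=S,P,V,A,T$,
\begin{equation*}
\Gamma_J\otimes\Gamma'_J=1\otimes1,\quad 1\otimes i\gamma_5,\quad
\gamma_\mu\otimes\gamma^\mu,\quad\gamma_\mu\otimes\gamma^\mu\gamma_5,\quad
\sigma_{\mu\nu}\otimes\sigma^{\mu\nu}.
\end{equation*}
The coefficients $\xi_J(s)$ and $\eta_J(s)$ are products of the couplings and
propagators of Ref.~\cite{BCDPT2}. Loops of heavy sparticles, such as the
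$\tan\beta$ enhanced correction to $f_b$ \cite{CGNW}, change only these
coefficients, which we take as input.

The sum over $X$ can be done with spectral densities, as in hadronic $\tau$
decay \cite{TAU} and in the decay of a nearly degenerate chargino \cite{CDG}. We
keep the non-singlet part, in which both currents lie on the same quark line.
The singlet parts start at order $a^2$ and are the same as in on-shell $Z$ and
Higgs decays.

The $S$, $P$, $V$ and transverse $A$ currents create states with
$J^{PC}=0^{++}$, $0^{-+}$, $1^{--}$ and $1^{++}$, so they do not interfere. The
identity $\partial_\mu(\bar b\gamma^\mu\gamma_5b)=2m_b\,\bar bi\gamma_5b$ moves
the longitudinal part of $A$ into the $P$ channel:
\begin{equation}
\xi_P\to\xi_P-\frac{2im_b\Delta}{s}\,\xi_A,\qquad
\eta_P\to\eta_P+\frac{2im_b\Sigma}{s}\,\eta_A .
\label{shift}
\end{equation}
It does the same for the $q^\mu q^\nu$ term of the $Z$ propagator, so that the
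interference of $Z$ and $A$ exchange is retained. The tensor current arises only
from sbottom exchange. There we neglect $m_b$, and chirality together with
Lorentz invariance then forbids interference with the other currents.

Define the spectral density of each current by
\begin{equation*}
\sum_X(2\pi)^4\delta^4(q-p_X)\langle0|J^\dagger|X\rangle\langle X|J|0\rangle
=2\pi\rho_J .
\end{equation*}
In the rest frame of $q$, we write $\rho_J=NsR_J/8\pi^2$ for $S$ and $P$,
$NsR_J/12\pi^2$ for each spatial component of $V$ and $A$, and $NsR_T/24\pi^2$
for each of the six components of $T$. Then $R_J=1$ for free massless quarks.
Integrating over the $\tz_j$ momentum gives the factor
$\sqrt{(\Sigma^2-s)(\Delta^2-s)}\,ds/16\pi m_i^3$, and the neutralino spin
traces give
\begin{align}
\frac{d\Gamma}{ds}={}&\frac{N\sqrt{(\Sigma^2-s)(\Delta^2-s)}}{128\pi^3m_i^3}
\Big\{s\sum_{J=S,P}R_J\big[|\xi_J|^2(\Sigma^2-s)+|\eta_J|^2(\Delta^2-s)\big]
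\nonumber\\
&+\frac23\sum_{J=V,A}R_J\big[|\xi_J|^2(\Delta^2-s)(\Sigma^2+2s)
+|\eta_J|^2(\Sigma^2-s)(\Delta^2+2s)\big]\nonumber\\
&+\frac43R_T\big(|\xi_T|^2+|\eta_T|^2\big)
\big[(\Delta^2-s)(2\Sigma^2+s)+(\Sigma^2-s)(2\Delta^2+s)\big]\Big\}.
\label{master}
\end{align}
This holds for complex couplings, and for any $m_b$ in the first two lines. It
also gives the width for $\tw_i\to\tz_jq\bar q'$ with light quarks. For five
massless flavors, with $a$ and the $\msb$ coefficients evaluated at $Q^2=s$, the
densities are \cite{BCK,CM}
\begin{align}
R_S=R_P&=1+\tfrac{17}3a+29.147a^2+41.758a^3-825.7a^4,\nonumber\\
R_V=R_A&=1+a+1.409a^2-12.77a^3-80.0a^4,\label{R}\\
R_T&=1+\tfrac79a+\ldots\nonumber
\end{align}
The function $R_T$ is available through $a^3$ \cite{CM}. Thus the scale at which
$f_b$ should be evaluated is the mass of the $b\bar b$ system. For sbottom
exchange, Eq.~(\ref{master}) contains the corrections from all scales below
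$m_{\tb}$, while $O(\alpha_s)$ corrections at $m_{\tb}$ belong to the input
coefficients.

To illustrate the size of the effect, we consider Higgs exchange with
$\Delta\ll\Sigma$, $\Delta^2\ll m_{H,A}^2$, and $m_b$ kept only in the coupling.
The tree level spectrum in $z=s/\Delta^2$ is then $z(1-z)^n$, with $n=1/2$ for
the $\xi$ terms and $n=3/2$ for the $\eta$ terms. The renormalization group
gives
\begin{equation*}
m_b^2(\sqrt s)\,R_S(s)=m_b^2(\Delta)\,z^{-D}R_S\big|_{a=a(\Delta)},\qquad
Da^k=\sum_{i\ge0}(2\gamma_i+k\beta_i)\,a^{k+i+1},
\end{equation*}
with $\gamma_i=1,\ 3.5139,\ 7.4199,\ 11.034$ and
$\beta_i=23/12,\ 29/12,\ 2.8267$ \cite{RG}. The integral over $z$ is a Beta
function. The width is therefore the tree level width with $f_b(\Delta)$,
multiplied by
\begin{align}
K_n&=\frac{\Gamma(2-D)\,\Gamma(n+3)}{\Gamma(n+3-D)}\,R_S ,\nonumber\\
K_{1/2}&=1+7.027a+52.07a^2+287.1a^3+944a^4,\label{Kn}\\
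K_{3/2}&=1+7.599a+62.59a^2+416.1a^3+2122a^4 .\nonumber
\end{align}
The expansions use the first four moments of $-\ln z$. These are 0.6804, 0.7775,
1.2529 and 2.6138 for $n=1/2$, and 0.9661, 1.3295, 2.3925 and 5.3482 for
$n=3/2$.

For $\Delta=30$, 50 and 90 GeV we have $\alpha_s=0.142$, 0.130 and 0.118, and
$m_b^2(\Delta)/m_b^2(m_t)=1.37$, 1.24 and 1.11. The width then exceeds the tree
level result with $Q=m_t$ by factors of
\begin{equation}
2.0,\ 1.7,\ 1.5\quad(n=1/2),\qquad 2.1,\ 1.8,\ 1.6\quad(n=3/2).
\label{factors}
\end{equation}
The $a^4$ term contributes less than 0.6\% in every case. Kinematic $b$ mass
effects are larger than this. At leading order they change the scalar and
pseudoscalar widths by the relative amounts $-6(n+2)m_b^2/\Delta^2$ and
$-2(n+2)m_b^2/\Delta^2$. They are included by using the massive $R_{S,P}$
\cite{CK} in Eq.~(\ref{master}).

We turn now to the gluino, whose pole mass we call $M$. Since the parent is
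colored, the previous argument does not apply. We take the squarks much heavier
than $M$ and neglect quark masses and left-right squark mixing. The final
chargino or neutralino has an arbitrary mass $\sqrt x\,M$.

Let $\lambda^a$, $\chi$ and $\hino$ be the two-component gluino, electroweak
gaugino and higgsino fields. Let $q$ be a doublet quark and $d$ a singlet
antiquark, with squark masses $m_L$ and $m_R$. The interactions are
\begin{equation*}
{\cal L}=-\sqrt2g\big[\tq^\dagger T^a(\lambda^aq)-(\lambda^ad)T^a\td^\dagger\big]
-\sqrt2g_\chi\tq^\dagger(\chi q)-f\big[(\hino d)\tq+\td(\hino q)\big]+{\rm h.c.}
\end{equation*}
Here $g$ is the strong coupling, $f$ is $f_b$ or $f_t$, and mixing matrix
elements are absorbed into $g_\chi$ and $f$. The gaugino coupling of $d$ is
treated like that of $q$. Couplings and squark masses are MSSM parameters in the
$\drb$ scheme at the scale $Q$, with the $\epsilon$-scalar mass decoupled.
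Squark exchange generates
\begin{equation}
{\cal L}_{\rm eff}=c\,(\chi^\dagger q^\dagger)T^a(\lambda^aq)
+c'(\lambda^{a\dagger}q^\dagger)T^a(\chi q)+(c_1O_1+c_2O_2+{\rm h.c.}),
\end{equation}
where
\begin{equation*}
O_1=(\hino d)T^a(\lambda^aq),\quad O_2=(\lambda^ad)T^a(\hino q),\quad
O_3=(\hino\lambda^a)(dT^aq)=-O_1-O_2 .
\end{equation*}
For a neutralino $c'=c^*$. For a chargino, $c$ and $c'$ carry different mixing
matrix elements, and the conjugate operators are added. The gaugino and higgsino
operators produce different quark helicities and do not interfere.

Our method is to split the gluon corrections into abelian pieces, as is done for
nonleptonic $b$ decay \cite{NONLEP}. If $J_i$ is the colorless amplitude for
emission from leg $i$, color conservation gives
\begin{equation*}
\Big|\sum_iT_iJ_i\Big|^2=-\sum_{i<j}T_i\cdot T_j\,|J_i-J_j|^2 .
\end{equation*}
Virtual gluons decompose in the same way. With three colored legs, each
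$-T_i\cdot T_j$ is a number. We call the pair $(\lambda,q)$ dipole 1, the gluino
and the other quark dipole 2, and the two quarks dipole 3. Their weights are
\begin{equation}
e_1=e_2=N/2,\qquad e_3=C_F-N/2=-1/2N .
\end{equation}
Within each dipole we Fierz the operator so that the two charged legs form a
current. The correction is then $e_k$ times that of a two-fermion current with
unit charge.

The $c$ operator is a scalar current in dipole 1 and a vector current in dipoles
2 and 3. For $c'$, dipoles 1 and 2 are interchanged. In dipole $k$, the operator
$O_k$ is a scalar current, while $O_j$ with $j\ne k$ has scalar part $-O_k/2$
and tensor part $O_j+O_k/2$. We define the coefficients by renormalizing each of
these currents in the $\msb$ scheme.

The first step is to compute the coefficients at one loop. We use Landau gauge
and set external momenta and light masses to zero. A gluon attached to the
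exchanged squark then gives zero. For a squark of mass $m$, write
$\ell=\ln(Q^2/m^2)$.

Consider a current with Dirac matrix $\Gamma$ in $d_0=4-2\epsilon$ dimensions,
and let $\gamma^\alpha\Gamma\gamma_\alpha=t\,\Gamma$. Its vertex graph is
$\kappa\,n_\Gamma I$, where
\begin{equation*}
n_\Gamma=t^2/d_0-1,\qquad I=1/\epsilon+\rho+1,\qquad\rho=\ln(Q^2/\delta^2),
\end{equation*}
and $\delta$ is an infrared cutoff on the gluon momentum. By the Ward identity,
the two legs add $-\kappa\,n_VI$. In dimensional regularization
$(n_S,n_V,n_T)=(3-2\epsilon,\,-3\epsilon/2,\,-1)$. In units of $\kappa$, the
three $\msb$ currents therefore receive the corrections $3\rho+\frac52$, $0$ and
$-\rho+\frac12$.

The MSSM graphs are evaluated in dimensional reduction, where $n_S=3$ and
$n_V=-\epsilon/2$. The legs then give $\frac12$. The dipole at the gluino vertex
is a scalar current, and gives $3\rho+\frac72$. This exceeds the $\msb$ value by
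1.

In the other two dipoles the gluon spans the squark line, which multiplies the
gluon propagator by $m^2/(m^2-k^2)$. This acts as a Pauli--Villars regulator, as
the $W$ propagator does in muon decay \cite{SIRLIN}. These graphs are finite, so
four dimensional Fierz identities apply, with $I=\rho-\ell$ and
$(n_S,n_V,n_T)=(3,0,-1)$. Adding the legs and subtracting the $\msb$ values
leaves
\begin{equation}
z_S=-3\ell-2,\qquad z_V=\tfrac12,\qquad z_T=\ell .
\label{z}
\end{equation}
On $O_1$, for example, dipole $k=2,3$ yields $\kappa e_k$ times
\begin{equation*}
z_TO_1-\tfrac12(z_S-z_T)O_k=\ell_LO_1+(2\ell_L+1)O_k .
\end{equation*}

The remaining graphs contain no gluon. In units of $\kappa$ times the tree
amplitude, they are as follows.
\begin{itemize}
\item {\it Squark self energy.} The gluino loop is scaleless. The quartic
$D$-term gives $\delta m^2=-\kappa C_Fm^2(\ell+1)$, which contributes
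$C_F(\ell+1)$.

\item {\it External legs.} A Yukawa coupling $Y$ to a squark and a massless
fermion changes a kinetic term by the fraction
\begin{equation*}
\frac{Y^2}{16\pi^2}\int_0^1dv\,v\ln\frac{Q^2}{vm^2}
=\frac{Y^2}{32\pi^2}\Big(\ell+\frac12\Big).
\end{equation*}
For a quark, $Y^2=2g^2C_F$, so each quark leg contributes
$-\frac12C_F(\ell+\frac12)$. For the gluino, $Y^2=g^2$ for each of the twelve
squarks, so its leg contributes $-G$, with
$G=\frac14\sum_{k=1}^{12}(\ell_k+\frac12)$.

\item {\it Triangles.} The higgsino vertex is corrected by a loop containing a
gluino, a quark and the other squark, whose logarithm we call $\ell'$. The graph
equals $-(\ell'+1)/16\pi^2$ times the product of its three couplings,
$-2g^2C_Ff$. It contributes $2C_F(\ell'+1)$. The analogous graph for a gaugino
or gluino vertex needs a mass insertion and is power suppressed.

\item {\it Box with two squarks.} For constant external spinors, integrating out
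the internal gluino and quark adds $-X\cdot k/k^2$ to the inverse squark
propagator. The relevant terms are
\begin{equation*}
X^\mu=2g^2\,T^cq\,\sigma^\mu q^\dagger T^c
+2gg_\chi T^a(\lambda^a\sigma^\mu\chi^\dagger+{\rm h.c.}).
\end{equation*}
The second order term of $i\,{\rm Tr}\ln$ is $-{\rm Tr}X^2/128\pi^2m^2$. Using
$T^cT^aT^c=e_3T^a$ and
$(q\sigma^\mu q^\dagger)(\lambda\sigma_\mu\chi^\dagger)
=2(\lambda q)(\chi^\dagger q^\dagger)$, we find that its cross term contributes
$-e_3$ to $c$ and $c'$. The box for the higgsino operators needs a gluino mass
insertion and is power suppressed.

\item {\it Penguins.} A closed quark--squark loop can join $\lambda$ and $\chi$
to a virtual gluon. The result is $\sum_kg_{\chi,k}\Phi(m_k)$, with the same
function $\Phi$ for triplets and antitriplets. There is no such graph for a
chargino, nor for a higgsino when quark masses and squark mixing are neglected.
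For a wino the sum vanishes by isospin. For a bino it vanishes if the squarks
within each generation are degenerate, since the quark hypercharges sum to zero.
We assume this degeneracy when the neutralino has a bino component.
\end{itemize}

For $c$, the sum of these terms is
\begin{equation*}
e_1+\tfrac12(e_2+e_3)+C_F(\ell+1)-C_F(\ell+\tfrac12)-G-e_3=N-G .
\end{equation*}
Collecting the higgsino terms in the same way, with $\nu=N/2+1/2N$, we obtain
\begin{align}
c&=\frac{2gg_\chi}{m_L^2}\,\big[1+\kappa(N-G)\big],\label{cV}\\
c_1&=\sqrt2gf\bigg\{\frac{1+\kappa\big[\nu(\ell_L+1)
+\frac12C_F(\ell_L+3\ell_R+5)-G\big]}{m_L^2}
-\frac{\kappa\nu(2\ell_R+1)}{m_R^2}\bigg\}.\label{cH}
\end{align}
The coefficient $c'$ has the same correction as $c$, and
$c_2=-c_1(L\leftrightarrow R)$.

These expressions pass two checks. The MSSM couplings run as
$d\ln g/d\ln Q^2=-3\kappa/2$ and $d\ln f/d\ln Q^2=-2C_F\kappa$. It follows that
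$c$, $c_1+c_2$ and $c_1-c_2$ have anomalous dimensions $-3N\kappa$, $3\kappa/N$
and $-(4N+1/N)\kappa$, which are those of Ref.~\cite{GGS}.

To test the constants, let the external $\lambda$ be a color singlet, so that
$e_1=e_2=G=0$ and $e_3=C_F$, and take $m_L=m_R$. The correction to $c$ then
vanishes. The correction to $O_1+O_2$ becomes $\kappa C_F(\frac12-\ell)$, which
is the known threshold correction to a quark Yukawa coupling when the gluino is
light \cite{BGSS}. Both results are expected if $\lambda$ is the goldstino of a
$D$-term that generates the squark masses. Supersymmetry then ties the two
operators to the conserved quark current and to the Yukawa interaction.

The next step is to compute the widths from ${\cal L}_{\rm eff}$. With
$\Gamma_0=M^5/12288\pi^3$, any one of our operators with unit coefficient gives
the tree level width $\Gamma_0F$, where
\begin{equation*}
F=1-8x+8x^3-x^4-12x^2\ln x .
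\end{equation*}
The interference of $c$ and $c'$ gives $\Gamma_0\,{\rm Re}(cc'^*)F_X$, where
\begin{equation*}
F_X=4\sqrt x\,\big[1+9x-9x^2-x^3+6x(1+x)\ln x\big].
\end{equation*}
The three $O_k$ have equal norms and sum to zero, so any two have overlap
$-\frac12$. The squared norms of the scalar and tensor parts of $c_1O_1+c_2O_2$
in the three dipoles are therefore
\begin{align*}
S_1&=|c_1-\tfrac12c_2|^2,&S_2&=|c_2-\tfrac12c_1|^2,&S_3&=\tfrac14|c_1+c_2|^2,\\
T_1&=\tfrac34|c_2|^2,&T_2&=\tfrac34|c_1|^2,&T_3&=\tfrac34|c_1-c_2|^2 .
\end{align*}
Scalar and tensor parts do not interfere in the total rate, because no
antisymmetric tensor can be built from the single momentum that passes between
the two currents.

In dipoles 1 and 2, a heavy fermion decays to a massless one and an uncharged
pair of squared mass $yM^2$. The tree rates for scalar, vector and tensor
currents are proportional to $(1-y)^2$, $(1-y)^2(1+2y)$ and $(1-y)^2(2+y)$. At
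order $\alpha_s$ each is multiplied by $1+e_ka\,w(y)$. The functions $w$ are
known from $t\to bH^+$ \cite{CD}, $t\to bW$ \cite{JK} and $b\to s\ell^+\ell^-$
\cite{AAGW}. Let $L=\ln(Q^2/M^2)$ and
$B=-2{\rm Li}_2(y)-\ln y\ln(1-y)-\pi^2/3$. For $\msb$ currents, these results
read
\begin{align}
w_0&=B+\frac94-\frac{y\ln y}{1-y}+\Big(\frac1y-\frac52\Big)\ln(1-y),\qquad
w_S=w_0+2+\frac32L,\nonumber\\
w_V&=B-\frac{5+4y}{2(1+2y)}\ln(1-y)-\frac{y(1+y)(1-2y)}{(1-y)^2(1+2y)}\ln y
+\frac{5+9y-6y^2}{4(1-y)(1+2y)},\label{w}\\
w_T&=B+2-\frac L2-\frac{8+y}{2(2+y)}\ln(1-y)
-\frac{y(2-2y-y^2)}{(1-y)^2(2+y)}\ln y-\frac{16-11y-17y^2}{12(1-y)(2+y)}.\nonumber
\end{align}
The function $w_0$ refers to the scalar current multiplied by the running mass.
By the Ward identity it also describes the spin 0 part of the vector current.
The interference of $c$ and $c'$ involves one scalar current and one such spin 0
part, so its correction is $(w_S+w_0)/2$.

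With $r=x/y$, the uncharged pair supplies a factor $(1-r)^2$ times $y$ for the
scalar and $1+2r$ for the tensor. For the vector, the corresponding factors are
$1+r/2$ for spin 1 and $3r/2$ for spin 0. Put $u=(1-y)^2(y-x)^2/y^3$. Normalizing
each weight to its tree integral, $F$ or $F_X$, we get
\begin{align}
I_S&=12\int_x^1dy\,u\,y^2w_S,&
I_V&=\int_x^1dy\,u\,\big[(2y+x)(1+2y)w_V+3xw_0\big],\nonumber\\
I_T&=\frac43\int_x^1dy\,u\,(2+y)(y+2x)w_T,&
I_X&=6\sqrt x\int_x^1dy\,u\,y\,(w_S+w_0).
\end{align}

Dipole 3 is the neutralino problem solved above, with $C_F$ replaced by $e_3$.
The vector current is corrected by $\frac34e_3a$. With $z=s/M^2$ and
$p=\sqrt{(1+x-z)^2-4x}$, Eqs.~(\ref{master}) and (\ref{R}) give for the other
two currents
\begin{align}
J_S&=12\int_0^{(1-\sqrt x)^2}dz\,p\,z(1+x-z)
\Big[\frac{17}4+\frac32(L-\ln z)\Big],\nonumber\\
J_T&=\frac43\int_0^{(1-\sqrt x)^2}dz\,p\,\big[2(1-x)^2-z(1+x)-z^2\big]
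\Big[\frac7{12}-\frac12(L-\ln z)\Big].
\end{align}

Summing the three dipoles with $N=3$, we obtain the widths from the gaugino and
higgsino operators:
\begin{align}
\frac{\Gamma_\chi}{\Gamma_0}={}&\big(|c|^2+|c'|^2\big)
\Big[F\Big(1-\frac a8\Big)+\frac{3a}2(I_S+I_V)\Big]
+{\rm Re}(cc'^*)\Big[F_X\Big(1-\frac a8\Big)+3aI_X\Big],\label{GV}\\
\frac{\Gamma_{\hino}}{\Gamma_0}={}&(S_3+T_3)F
+\frac{3a}2\big[(S_1+S_2)I_S+(T_1+T_2)I_T\big]
-\frac a6\big[S_3J_S+T_3J_T\big].\label{GH}
\end{align}
Each refers to one quark flavor and helicity configuration. For a neutralino,
$\Gamma_{\hino}$ is doubled by the conjugate configuration.

At $x=0$ the integrals are elementary. The only dilogarithmic one is
\begin{equation*}
\int_0^1dy\,y^{k-1}B=\frac1{k^2}\sum_{j=1}^k\frac1j
-\frac1k\sum_{j=1}^k\frac1{j^2}-\frac{\pi^2}{2k},
\end{equation*}
and we find
\begin{gather*}
I_S=\tfrac{21}4-\tfrac{\pi^2}2+\tfrac32L,\qquad
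I_V=\tfrac{25}8-\tfrac{\pi^2}2,\qquad
I_T=\tfrac{37}{12}-\tfrac{\pi^2}2-\tfrac12L,\\
J_S=\tfrac{47}8+\tfrac32L,\qquad J_T=-\tfrac7{24}-\tfrac12L .
\end{gather*}
The value of $I_V$ is the familiar correction to the muon lifetime. The terms in
$L$ cancel the $Q$ dependence of Eqs.~(\ref{cV}) and (\ref{cH}).

For a common squark mass $m$, choose $Q=m$, so that $G=3/2$ and $c_2=-c_1$. The
matching multiplies $|c|^2$ by $1+3a/4$ and $|c_1|^2$ by $1+11a/12$. The tree
level widths at $x=0$ are then multiplied by
\begin{align}
K_\chi&=1+\frac{\alpha_s}\pi\Big[\frac{211}{16}-\frac{3\pi^2}2
+\frac94\ln\frac{m^2}{M^2}\Big],\label{KV}\\
K_{\hino}&=1+\frac{\alpha_s}\pi\Big[\frac{2173}{144}-\frac{3\pi^2}2
+\frac{37}{12}\ln\frac{m^2}{M^2}\Big].\label{KH}
\end{align}
For $m=5M$ and $\alpha_s=0.08$, these equal 1.14 and 1.26. If the squarks are
very heavy, the logarithms should be summed as in Ref.~\cite{GGS}.

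The gluino branching fractions depend on the ratio
\begin{equation*}
\frac{K_{\hino}}{K_\chi}=1+a\Big[\frac{137}{72}+\frac56\ln\frac{m^2}{M^2}\Big].
\end{equation*}
Since $f^2(Q)=f^2(m)[1+\frac43a\ln(m^2/Q^2)]$, the tree level formulae reproduce
this ratio when the MSSM Yukawa coupling is evaluated at
\begin{equation}
Q=e^{-137/192}\,M^{5/8}m^{3/8}\simeq0.49\,M^{5/8}m^{3/8}.
\end{equation}
For $3<m/M<15$, this lies between $0.74M$ and $1.35M$. The choice $Q=m_{\tg}$ of
Ref.~\cite{BCDPT} is thus a good one for gluino branching fractions in this
range.

At colliders, the larger effect is in the neutralino decays. Suppose that $H$
and $A$ exchange dominates, and leave aside sparticle threshold corrections to
the Yukawa couplings. With $m_b(m_t)=2.71$ GeV, the tree level ratio of
$b\bar b$ to $\tau\bar\tau$ rates is $3m_b^2/m_\tau^2=7.0$. For $\Delta=50$ GeV,
Eq.~(\ref{factors}) raises it to about 12, and the $\tau\bar\tau$ branching
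fraction falls from about 13\% to 8\%. The $e$ and $\mu$ branching fractions,
and with them the trilepton rate from $\tw_1\tz_2$ production, fall by the same
factor of about 1.6. At fixed masses and neutralino couplings, the correction
increases the $b\bar b$ width as much as a 30\% increase in $\tan\beta$ would.
These estimates follow directly from the formulae above; we have not simulated
events. An event generator can include the correction by evaluating $f_b$ at the
$b\bar b$ mass and weighting each term of Eq.~(\ref{master}) by its $R_J$.

In summary, we have obtained the $Z$ and Higgs exchange contributions to
$\tz_i\to\tz_jb\bar b$ through order $\alpha_s^4$, and the three body gluino
widths for heavy squarks at order $\alpha_s$. Gluino widths rise moderately, and
the usual scale choice describes their branching fractions well. Higgs mediated
neutralino decays to $b$'s are faster by a factor of 1.5--2.1 than the original
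large $\tan\beta$ calculation implies. Where these decays dominate, $b$-jet
signals gain at the expense of both $\tau$ and multilepton signals.

\end{document}
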